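# A Deterministic 2.8-Approximation Algorithm for the A Priori TSP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time 2.8-approximation algorithm for the a priori TSP with independently active customers. The best previous ratios were 3.1 with randomization and 5.9 without it.

The algorithm solves a linear program in which the edges of a master tour offer cheap detours to customers, and rounds it with a max entropy spanning tree. Following the approach of Karlin, Klein and Oveis Gharan for metric TSP, we choose the tree by conditional expectation, on an objective that can be evaluated through the generating polynomial of spanning trees.

## 1 Introduction

The a priori traveling salesperson problem [Jai85, BJO90] asks for one route that will be reused on many days with different customers. An instance consists of a set $V$ of $n$ customers, a metric $c$ on $V$ (zero distances are allowed), and probabilities $p_v$. Each customer $v$ is active independently with probability $p_v$.

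A tour is a cyclic order $\tau$ of $V$. Its cost is the expected length of the cycle that visits the active customers in this order:

$$\operatorname{cost}(\tau)=\sum_{u\ne v}c(u,v)\,p_up_v\prod_{w\in(u,v)_\tau}(1-p_w). \tag{1}$$

Here $(u,v)_\tau$ is the set of customers strictly after $u$ and before $v$. We write $\mathrm{OPT}$ for the minimum cost of a tour. Metric TSP is the case $p\equiv1$.

Schalekamp and Shmoys [SS08] gave an $O(\log n)$-approximation. Constant ratios were obtained by Garg, Gupta, Leonardi and Sankowski [GGLS08] and by Shmoys and Talwar [ST08]. The latter analyzed the *sampling algorithm*: choose a random set of *hubs*, compute a master tour on the hubs, and serve every other customer by a round trip from its nearest hub. They proved ratio 4, and ratio 8 for a deterministic version. These bounds were lowered to 3.5 [ES18] and 6.5 [Zuy11], and then to 3.1 and 5.9 by Blauth, Neuwohner, Puhlmann and Vygen [BNPV23].

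This leaves two questions. The first is whether a deterministic algorithm can match the randomized ones, since the known derandomizations lose almost a factor of two. The second is whether any algorithm can go below 3. By [BNPV23], no choice of sampling probabilities brings the sampling algorithm below 3.049 when its master tour is a factor 1.4999 from optimal. We answer both questions.

**Theorem 1.1.** *There is a deterministic polynomial-time algorithm that, for every instance of the a priori TSP, outputs a tour of cost at most $2.8\cdot\mathrm{OPT}$.*

No depot is assumed. We have not optimized the ratio or the exponent of the running time, which is large.

### 1.1 High level proof overview

Suppose the master tour uses an edge $uw$. An active customer $v$ can then be visited on the way from $u$ to $w$, at extra cost $c(u,v)+c(v,w)-c(u,w)$. This is never more than a round trip from $u$ or $w$, and it can be much less. We rank the customers assigned to each edge and give this saving to the first active one.

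The optimal a priori tour, restricted to the hubs, has many such savings. An arbitrary approximate TSP tour on the hubs may have none. We therefore optimize the master tour and the savings together in a linear program. Its solution consists of a point $x$ of the subtour polytope and fractional *offers* from edges to customers. A max entropy tree with marginals close to $x$ retains almost a $1-1/e$ fraction of the value of these offers, and parity correction costs at most $c(x)/2$.

To find such a tree deterministically, we use the idea of Karlin, Klein and Oveis Gharan [KKO22]. They bound the cost of the final solution by a sum of simple functions of the tree, and compute the conditional expectation of each term from the generating polynomial. Their terms describe parities of cuts. Ours describe whether a customer receives an offer above a given value. We use their method, but not their improvement over $3/2$.

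The hubs need a different treatment, because their analysis refers to the unknown optimal order. That analysis only asks whether two given customers are consecutive hubs. Bounded independence controls such events, so polynomially many hub sets suffice.

**Key contributions.**

1. We give a linear program for the master tour and its insertion savings, and a deterministic rounding of it.
2. We give a polynomial-size family of hub sets, one of which makes the value of this program at most roughly $2.795\cdot\mathrm{OPT}$.

Several ingredients come from earlier work. Splitting customers into small copies, and analyzing average distances along the optimal order by subadditivity, follow [BNPV23]. Charging to nearby sampled points on an optimal cycle is in the spirit of core detouring [EGRS10]. Limited independence was used for sampling algorithms in [GGLS08]. A random structure that misses a $1/e$ fraction of the vertices also appears in work on ordered TSP [AMN24].

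**Structure of the paper.** Section 2 introduces fractional tours, and Section 3 shows how to compute the probabilities we need. Section 4 gives an approximation scheme when few customers are expected to be active; it can be read independently of the later sections. Section 5 states the general algorithm and reduces Theorem 1.1 to two lemmas, which are proved in Sections 6 and 7.

## 2 Preliminaries

### 2.1 Notation

Throughout, $\delta>0$ is a small rational constant, fixed at the end of Section 5. Constants hidden in $O(\cdot)$ do not depend on $\delta$. We write $c(v,S)=\min_{u\in S}c(v,u)$ and $a^+=\max(a,0)$.

Customers with $p_v=0$ may be placed anywhere, so we discard them. For every other customer choose a rational *mass* $\ell_v>0$ such that $p'_v:=1-e^{-\ell_v}$ satisfies

$$(1-\delta/n)\,p_v\le p'_v\le(1-\delta/2n)\,p_v .$$

The total mass $\Lambda=\sum_v\ell_v$ is at most $n\ln(2n/\delta)$.

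Let $\operatorname{cost}'$ denote (1) with $p'$ in place of $p$. We can pass from $p$ to $p'$ by deleting each active customer independently with probability at most $\delta/n$. Deletions never lengthen a cycle, and with probability at least $1-\delta$ there are none. Hence

$$(1-\delta)\operatorname{cost}(\tau)\le\operatorname{cost}'(\tau)\le\operatorname{cost}(\tau). \tag{2}$$

### 2.2 Schedules

A *schedule* is a map $\pi:\mathbb R/\Lambda\mathbb Z\to V$ under which each customer $v$ occupies finitely many arcs of total length $\ell_v$. Its cost is the expected length of the cycle through the images of the points of a rate-one Poisson process on the circle.

Let $\pi^*$ be the schedule that gives each customer a single arc, in the order of an optimal tour. By (2), $\operatorname{cost}(\pi^*)\le\mathrm{OPT}$.

**Lemma 2.1.** *Given a schedule $\pi$ with rational breakpoints, we can compute in polynomial time a tour of cost at most $\operatorname{cost}(\pi)/(1-\delta)$.*

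*Proof.* Let each customer independently pick one of its arcs, with probability proportional to length. Let $\tau$ order the customers by their arcs.

Under $p'$, the active customers and their arcs can also be generated from the Poisson process, by keeping one uniformly random point of each customer that is hit. Thus $\mathbb E[\operatorname{cost}'(\tau)]\le\operatorname{cost}(\pi)$. By (2), $\mathbb E[\operatorname{cost}(\tau)]\le\operatorname{cost}(\pi)/(1-\delta)$.

We fix the choices one at a time by conditional expectation. Given the choices made so far, let $r_i$ be the probability, under $p$, that the owner of arc $i$ is active and picks $i$. Two arcs $i,j$ with different owners are used consecutively with probability

$$r_ir_j\prod_{w}\Big(1-\sum_{\text{arcs }i'\text{ of }w\text{ between }i\text{ and }j}r_{i'}\Big),$$

where $w$ ranges over the other customers. So each conditional expectation is computable in polynomial time. ∎

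The *profile* of a schedule is the periodic function

$$h(t)=\int_0^\Lambda c(\pi(a),\pi(a+t))\,da .$$

The Poisson point following a given one lies at distance $t<\Lambda$ with density $e^{-t}$. Therefore

$$\operatorname{cost}(\pi)=\int_0^\Lambda e^{-t}h(t)\,dt,\qquad I:=\int_0^\infty e^{-t}h(t)\,dt=\frac{\operatorname{cost}(\pi)}{1-e^{-\Lambda}}. \tag{3}$$

**Lemma 2.2.** *For $s,t\ge0$ we have $h(s+t)\le h(s)+h(t)$ and $h(t)\le2e^2(1+t)I$.*

*Proof.* The triangle inequality gives the first claim, and also $h(t)\le h(s)+h(s+t)$. For $t\le1$, averaging the latter over $s\in[0,1]$ gives $h(t)\le2\int_0^2h\le2e^2I$. For larger $t$, use $h(t)\le\lceil t\rceil\,h(t/\lceil t\rceil)$. ∎

### 2.3 Polyhedral background

For $S\subseteq V$, the subtour polytope $\mathrm{SP}(S)$ consists of the vectors $x\ge0$ on the pairs in $S$ that have degree 2 at every vertex and value at least 2 on every cut. We use two standard facts about $x\in\mathrm{SP}(S)$:

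- The vector $(1-1/|S|)x$ lies in the spanning tree polytope.
- The odd-degree vertices of any spanning tree on $S$ have a perfect matching of cost at most $c(x)/2$ [EJ73, Wol80].

For edge weights $\lambda\ge0$, the $\lambda$-uniform distribution $\mu$ gives a spanning tree $T$ probability proportional to $\prod_{e\in T}\lambda_e$. We write $\mu_e=\mathbb P[e\in T]$.

**Theorem 2.3 ([AGMOS10]).** *Given a rational point $z>0$ in the spanning tree polytope of a graph and $\varepsilon>0$, one can deterministically compute $\lambda$ with $\mu_e\le(1+\varepsilon)z_e$ for all $e$. The running time is polynomial in the input size and $\log(1/\varepsilon)$.*

**Corollary 2.4.** *If $|S|\ge100$ and $x\in\mathrm{SP}(S)$ is rational, we can compute in polynomial time weights $\lambda$ with $0.989\,x_e\le\mu_e\le x_e$ for all $e$.*

*Proof.* Apply Theorem 2.3 on the support of $x$, with $z=(1-1/|S|)x$ and $\varepsilon=\min_ez_e/(1000|S|)$. Then $\mu_e\le x_e$. Both $\mu_e$ and $z_e$ sum to $|S|-1$ over the edges, so $z_e-\mu_e\le\varepsilon|S|\le z_e/1000$. ∎

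## 3 Computing probabilities

Let $\mu$ be $\lambda$-uniform on a graph with edge set $E$. Its generating polynomial is $g_\mu(z)=\mathbb E\prod_{e\in T}z_e$. For $\beta\in[0,1]^E$, the value $g_\mu(1-\beta)$ is the probability that no tree edge makes an offer, if each edge $e$ does so independently with probability $\beta_e$.

A *partial setting* declares some edges to be in $T$ and some to be outside $T$. We only consider partial settings of positive probability.

**Lemma 3.1.** *Let $\beta\in[0,1]^E$ be rational.*

1. *The expectation of $\prod_{e\in T}(1-\beta_e)$, conditioned on any partial setting, can be computed in polynomial time. In particular, so can the conditional edge marginals.*
2. *$g_\mu(1-\beta)\le\exp\big(-\sum_e\beta_e\mu_e\big)$.*

*Proof.* Let $L(w)$ be the Laplacian with edge weights $w$, with one row and the corresponding column removed. Products of vectors are taken coordinatewise. By the matrix tree theorem,

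$$g_\mu(1-\beta)=\frac{\det L(\lambda(1-\beta))}{\det L(\lambda)}.$$

For (1), contract the edges declared in, delete those declared out, and apply this formula to the remaining graph. Then multiply by $1-\beta_e$ for each contracted edge. Taking $\beta$ to be a unit vector gives the marginals.

For (2), put $N=L(\lambda)^{-1/2}L(\lambda\beta)L(\lambda)^{-1/2}$. Its eigenvalues lie in $[0,1]$, so

$$g_\mu(1-\beta)=\det(\mathrm{Id}-N)\le e^{-\operatorname{tr}N}.$$

The trace is linear in $\beta$. When $\beta$ is the unit vector of $e$, the matrix $N$ has rank at most one, and so $\operatorname{tr}N=1-\det(\mathrm{Id}-N)=\mu_e$. ∎

## 4 A deterministic algorithm in the bounded mass case

When $\Lambda$ is bounded, the problem is a dense quadratic assignment problem on a metric. We solve it by exhaustive sampling, as in [AKK99, FK01].

**Lemma 4.1.** *For all constants $K,\delta>0$, if $\Lambda\le K$ we can compute in polynomial time a schedule of cost at most $(1+\delta)\operatorname{cost}(\pi^*)$.*

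*Proof.* Put

$$D=\sum_{u,v}\ell_u\ell_vc(u,v),\qquad r_u=\frac1\Lambda\sum_v\ell_vc(u,v).$$

Every profile satisfies $\int_0^\Lambda h=D$, so (3) gives $D\le e^K\operatorname{cost}(\pi^*)$. We may assume $D>0$, and then every $r_u$ is positive. We have $\sum_u\ell_ur_u=D/\Lambda$. Averaging triangle inequalities gives

$$c(u,v)\le r_u+r_v,\qquad |c(u,v)-r_u|\le r_v .$$

*Discretization.* Divide the circle into $k$ equal sectors. Let $y_{vi}$ be the mass that a schedule gives to $v$ in sector $i$. The possible vectors $y$ form the polytope

$$y\ge0,\qquad \sum_iy_{vi}=\ell_v,\qquad \sum_vy_{vi}=\Lambda/k .$$

For $i\ne j$, choose a rational $w_{ij}\in[0,1]$ within $1/k$ of $\exp(-((j-i)\bmod k)\Lambda/k)$. Define

$$F^y_j(u)=\sum_vy_{vj}c(u,v),\qquad Q(y)=\sum_{i\ne j}w_{ij}\sum_uy_{ui}F^y_j(u).$$

In (3), pairs of points in a common sector contribute at most $\sum_i\sum_{u,v}y_{ui}y_{vi}(r_u+r_v)=2D/k$. For every other pair, $e^{-t}$ differs from the corresponding $w_{ij}$ by at most $(K+1)/k$. Hence every schedule with sector masses $y$ has cost within $(K+3)D/k$ of $Q(y)$.

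*Guessing.* Let $y^*$ come from $\pi^*$, and put $\psi_v(u)=(c(u,v)-r_u)/r_v\in[-1,1]$. Then

$$F_j^{y^*}=\frac\Lambda k\,r+\sum_vy^*_{vj}r_v\psi_v .$$

The last sum is $D/\Lambda$ times a convex combination of the functions $\psi_v$ and the zero function. Replace this combination by the mean of $m^2$ independent samples from it, and call the result $\hat F_j$. The expected absolute error at each $u$ is at most $D/(\Lambda m)$. So for some choice of the samples, $y=y^*$ satisfies

$$\sum_u\ell_u\,|F^y_j(u)-\hat F_j(u)|\le D/m\qquad\text{for all }j. \tag{4}$$

We enumerate all $(n+1)^{km^2}$ choices. For each one, we minimize the linear function $\sum_{i\ne j}w_{ij}\sum_uy_{ui}\hat F_j(u)$ over the polytope, subject to (4). This is a linear program, and on its feasible set the objective is within $kD/m$ of $Q(y)$.

The solution with smallest $Q(y)$ therefore gives a schedule of cost at most

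$$\operatorname{cost}(\pi^*)+\Big(\frac{2(K+3)}k+\frac{2k}m\Big)D .$$

Choosing first $k$ and then $m$ as large constants proves the lemma. ∎

## 5 General case

From now on we assume $\ell_v\le\delta$ for all $v$. To arrange this, split each customer into copies at the same location whose masses sum to $\ell_v$. This creates at most $n+\Lambda/\delta$ customers. A schedule for the copies is a schedule for the original customers, and we may take $\pi^*$ to give each copy a single arc.

Set

$$\sigma=\kappa=\tfrac58 .$$

The constant $\sigma$ is the density of hubs, and $\kappa$ is the fraction of the savings that survives rounding.

Let $S$ be a set of hubs. For a customer $v$ and a pair $e=\{u,w\}\subseteq S$, define the *insertion cost*

$$\iota(v,e)=c(u,v)+c(v,w)-c(u,w).$$

The triangle inequality gives $0\le\iota(v,e)\le2c(v,e)$, where $c(v,e)$ is the distance from $v$ to the nearer end of $e$.

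Each pair $e$ has *slots* $j=1,\dots,\lceil\Lambda/\delta\rceil$, each with room for mass $\delta$. Choose rationals $d_j$ with $(e^{-j\delta}-\delta)^+\le d_j\le e^{-j\delta}$. The *price* and the *gain* of slot $j$ on $e$ for customer $v$ are

$$P_{vej}=d_j\,\iota(v,e)+(1-d_j)\,2c(v,e),\qquad \gamma_{vej}=\big(2c(v,S)-P_{vej}\big)^+ .$$

Let $\mathrm{LP}(S)$ be the optimum of the following program, which can be solved in polynomial time by the ellipsoid method:

$$\begin{aligned}
\min\quad&\tfrac32c(x)+\sum_v\ell_v\Big(2c(v,S)-\kappa\sum_{e,j}\gamma_{vej}z_{vej}\Big)\\
\text{s.t.}\quad&\textstyle\sum_{e,j}z_{vej}\le1&&\forall v,\\
&\textstyle\sum_jz_{vej}\le x_e&&\forall v,e,\\
&\textstyle\sum_v\ell_vz_{vej}\le\delta x_e&&\forall e,j,\\
&x\in\mathrm{SP}(S),\quad z\ge0.
\end{aligned}\tag{5}$$

> **Algorithm 1.**
>
> 1. Compute the masses. If $\Lambda\le K$, apply Lemmas 4.1 and 2.1 and return the resulting tour.
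> 2. Compute the family $\mathcal S$ of Lemma 5.2.
> 3. For each $S\in\mathcal S$:
>    - Solve (5), and compute $\lambda$ from $x$ by Corollary 2.4.
>    - Fix the edges of a tree $T$ one at a time, never increasing the conditional expectation of the objective $\mathcal C$ in (6).
>    - Build a schedule from $T$ by Lemma 6.1, and convert it to a tour by Lemma 2.1.
> 4. Return the cheapest tour found, as measured by (1).

The analysis rests on two lemmas.

**Lemma 5.1.** *If $|S|\ge100$, we can deterministically compute in polynomial time a schedule of cost at most $\mathrm{LP}(S)$.*

**Lemma 5.2.** *There is a constant $K=K(\delta)$ with the following property. If $\Lambda>K$, we can deterministically compute in polynomial time a family $\mathcal S$ of hub sets, each of size at least 100, such that*

$$\min_{S\in\mathcal S}\mathrm{LP}(S)\le(2.795+O(\delta))\operatorname{cost}(\pi^*).$$

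*Proof of Theorem 1.1.* If $\Lambda\le K$, the algorithm has ratio at most $(1+\delta)/(1-\delta)$. Otherwise, Lemmas 5.1, 5.2 and 2.1 give ratio at most $(2.795+O(\delta))/(1-\delta)$. Both bounds are at most $2.8$ when $\delta$ is a small enough constant. ∎

## 6 Computation for the tree

Fix $S$ and an optimal solution $(x,z)$ of (5). We first show how a tree and an assignment of customers to its slots determine a schedule. We then find a good tree.

### 6.1 From a tree to a schedule

**Lemma 6.1.** *Let $T$ be a spanning tree on $S$. Suppose that numbers $y_{vej}\ge0$, for $e\in T$, satisfy $\sum_{e,j}y_{vej}\le1$ for all $v$ and $\sum_v\ell_vy_{vej}\le\delta$ for all $e,j$. Then we can compute a schedule of cost at most*

$$c(T)+\tfrac12c(x)+\sum_v\ell_v\Big(2c(v,S)-\sum_{e,j}\gamma_{vej}y_{vej}\Big).$$

*Proof.* We may set $y_{vej}=0$ whenever $\gamma_{vej}=0$. Add to $T$ a cheapest perfect matching on its odd-degree vertices, and let $W$ be an Euler tour of the resulting multigraph. Then $c(W)\le c(T)+c(x)/2$.

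For each $e\in T$ and each $j$, put a piece of $v$ of length $\ell_vy_{vej}$ in slot $j$ of $e$. *Anchor* this piece at the end of $e$ nearer to $v$. Concatenating the pieces on $e$ in order of increasing slot ranks all of their points. The remaining mass of $v$ is attached to its nearest hub.

Build the schedule by following $W$:

- On the first visit to a hub, list the mass attached to it.
- When $W$ traverses a tree edge from $u$ to $w$, list the points anchored at $u$ in decreasing rank, followed by those anchored at $w$ in increasing rank.

Now fix the Poisson points. Follow $W$ and serve each point by a round trip from its hub or anchor, with one exception on each tree edge. The Poisson point of least rank on that edge, if there is one, is visited on the way from $u$ to $w$. It is either the last Poisson point anchored at $u$ or the first one anchored at $w$. So this closed walk visits all Poisson points in the order of the schedule, and shortcutting does not lengthen it.

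A point in slot $j$ is preceded in rank by mass at most $j\delta$. It is therefore the exception with probability at least $e^{-j\delta}\ge d_j$. Since $\iota(v,e)\le2c(v,e)$, its expected extra cost is at most $P_{vej}=2c(v,S)-\gamma_{vej}$. A point attached to a nearest hub costs $2c(v,S)$. Integrating over the circle gives the bound. ∎

### 6.2 The objective

We work on the support of $x$. For $s\ge0$, define

$$\beta_{ve}(s)=\frac1{x_e}\sum_{j:\,\gamma_{vej}>s}z_{vej}\in[0,1].$$

This is the fraction of $v$ to which $e$ offers a gain greater than $s$. Our objective is

$$\mathcal C(T)=c(T)+\tfrac12c(x)+\sum_v\ell_v\left(2c(v,S)-\int_0^\infty\Big(1-\prod_{e\in T}(1-\beta_{ve}(s))\Big)ds\right). \tag{6}$$

*Proof of Lemma 5.1.* We establish three properties of $\mathcal C$.

*Every tree $T$ yields a schedule of cost at most $\mathcal C(T)$.* Each customer $v$ goes through the slots of $T$ in order of decreasing gain. It accepts the fraction $z_{vej}/x_e$, or whatever remains of its mass if that is less. The resulting fractions $y_{vej}$ satisfy the hypotheses of Lemma 6.1, by the third constraint of (5). Moreover,

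$$\sum_{e,j}\gamma_{vej}y_{vej}=\int_0^\infty\min\Big\{1,\sum_{e\in T}\beta_{ve}(s)\Big\}ds\ \ge\int_0^\infty\Big(1-\prod_{e\in T}(1-\beta_{ve}(s))\Big)ds .$$

*The expectation of $\mathcal C$ is at most $\mathrm{LP}(S)$.* Let $T\sim\mu$, with $\mu$ from Corollary 2.4. Then $\mathbb E[c(T)]\le c(x)$. Put $Z_v(s)=\sum_ex_e\beta_{ve}(s)$, which is at most 1 by the first constraint of (5). By Lemma 3.1(2) and concavity,

$$1-g_\mu(1-\beta_v(s))\ge1-e^{-0.989\,Z_v(s)}\ge0.989\,(1-1/e)\,Z_v(s)\ge\kappa Z_v(s).$$

Since $\int_0^\infty Z_v(s)\,ds=\sum_{e,j}\gamma_{vej}z_{vej}$, we obtain $\mathbb E[\mathcal C(T)]\le\mathrm{LP}(S)$.

*The conditional expectations of $\mathcal C$ are computable.* The vector $\beta_v(s)$ changes only when $s$ passes one of the gains. So each integral in (6) is a weighted sum of polynomially many terms of the form $1-\prod_{e\in T}(1-\beta_e)$. Lemma 3.1(1) evaluates these terms, and also $c(T)$, under any partial setting.

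Now process the edges in any order. Among the settings of the next edge that have positive probability, choose one with the smallest conditional expectation. The final tree satisfies $\mathcal C(T)\le\mathrm{LP}(S)$. ∎

## 7 Computation for the hubs

In this section, $h$ is the profile of $\pi^*$ and $I$ is as in (3).

### 7.1 A small family of hub sets

**Theorem 7.1 ([KM94]).** *For fixed $k$ and rational $q\in[0,1]^V$, one can compute in polynomial time a distribution on $|V|^{O(k)}$ subsets of $V$ whose membership indicators are $k$-wise independent with means $q_v$.*

**Lemma 7.2.** *There is $k=k(\delta)$ such that every sum $N$ of $k$-wise independent indicators with mean $\nu$ satisfies*

$$\mathbb P[N=0]\le e^{-\nu}+\delta(1+\nu)^{-4}.$$

*Proof.* If $k\ge10$, the tenth central moment of $N$ is the same as under full independence. It is therefore $O(\nu^5)$ for $\nu\ge1$, and Markov's inequality gives $\mathbb P[N=0]=O(\nu^{-5})$. This proves the claim for $\nu$ above some constant $\nu_0(\delta)$.

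For $\nu\le\nu_0$, take $k$ even, and let $s_i$ be the $i$-th elementary symmetric polynomial of the means $q_v$. Apply the Bonferroni inequalities, first to the given indicators and then to independent ones:

$$\mathbb P[N=0]\le\sum_{i\le k}(-1)^is_i\le\prod_v(1-q_v)+s_{k+1}\le e^{-\nu}+\frac{\nu_0^{k+1}}{(k+1)!}.$$

The last term is at most $\delta(1+\nu_0)^{-4}$ when $k$ is large. ∎

Draw $S$ from a $(k+2)$-wise independent distribution with $q_v=\sigma\ell_v$, given by Theorem 7.1. Let $\mathcal S$ consist of the sets in its support that have size at least 100.

The variance of $|S|$ is at most its mean $\sigma\Lambda$. By Chebyshev's inequality, we can choose $K$ so that $\Lambda>K$ implies both $\mathbb P[|S|<100]\le\delta$ and $e^{-\Lambda}\le\delta$.

### 7.2 An LP solution from the optimal tour

For the analysis only, mark a uniformly random point in the arc of each hub under $\pi^*$. The marks cut the circle into *gaps*.

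Consider an interval $[a,a+L]$, and put $u=\pi^*(a)$, $w=\pi^*(a+L)$ and $e=\{u,w\}$. For a point $b$ of the interval, define:

- $v=\pi^*(b)$, the customer at $b$;
- $s$, the distance from $b$ to the nearer end of the interval;
- $\bar u\in\{u,w\}$, the customer at that end;
- $\theta=L-2s$, the mass lying closer than $b$ to the middle of the interval.

Set

$$\Phi(a,L)=\tfrac32c(u,w)+\int_a^{a+L}\Big[2c(v,\bar u)-\kappa e^{-\theta}\big(2c(v,\bar u)-\iota(v,e)\big)\Big]db .$$

Since $0\le\iota(v,e)\le2c(v,\bar u)$, the integrand lies between $\frac34c(v,\bar u)$ and $2c(v,\bar u)$. In particular, $\Phi\ge0$.

**Lemma 7.3.** *If $|S|\ge3$, then $\mathrm{LP}(S)\le(1+4\delta)\sum_{\text{gaps}}\Phi(a,L)$.*

*Proof.* Let $x$ be the cycle through the hubs in the order of $\pi^*$. Assign each point $b$ to the edge $e$ of its gap and to slot $j=\lfloor\theta/\delta\rfloor+1$. Let $z_{vej}$ be the fraction of the arc of $v$ assigned to $(e,j)$. Each slot receives mass at most $\delta$, so $(x,z)$ is feasible for (5).

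Both $c(v,S)$ and $c(v,e)$ are at most $c(v,\bar u)$. The contribution of $b$ to the objective is therefore

$$2c(v,S)-\kappa\gamma_{vej}\le(1-\kappa)\,2c(v,S)+\kappa P_{vej}\le2c(v,\bar u)-\kappa d_j\big(2c(v,\bar u)-\iota(v,e)\big).$$

As $d_j\ge e^{-\theta}-2\delta$, this exceeds the integrand of $\Phi$ by at most $\frac52\delta\,c(v,\bar u)$. That is at most $4\delta$ times the integrand. ∎

Integrating over the starting point expresses $\Phi$ through the profile:

$$\varphi(L):=\int_0^\Lambda\Phi(a,L)\,da=\tfrac32h(L)+2\int_0^{L/2}\Big[2h(s)-\kappa e^{-(L-2s)}\big(h(s)+h(L)-h(L-s)\big)\Big]ds .$$

By Lemma 2.2, $0\le\varphi(L)=O((1+L)^2I)$.

Two points $a$ and $a+L$ in different arcs are both marked with density $\sigma^2$. Conditioned on this, the customers strictly between them are still $k$-wise independent. Their expected number of hubs is at least $\sigma(L-2\delta)$. By Lemma 7.2, the density of gaps with start $a$ and length $L$ is at most

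$$(1+O(\delta))\,\sigma^2e^{-\sigma L}+O(\delta)(1+L)^{-4}.$$

Because $\Phi\ge0$, Lemma 7.3 now gives

$$\mathbb E\big[\mathrm{LP}(S)\,\mathbf 1_{|S|\ge100}\big]\le(1+O(\delta))\,\sigma^2\int_0^\infty e^{-\sigma L}\varphi(L)\,dL+O(\delta)\,I. \tag{7}$$

To evaluate this integral, substitute $L=\theta+2s$ and collect the coefficient of $h(t)$. All integrals converge absolutely by Lemma 2.2. The five terms of $\varphi$ contribute, in order,

$$\tfrac32\sigma^2e^{-\sigma t},\qquad 4\sigma e^{-2\sigma t},\qquad -\frac{2\kappa\sigma^2}{1+\sigma}e^{-2\sigma t},$$

$$-\kappa\sigma^2\big(e^{-\sigma t}-e^{-(1+\sigma)t}\big),\qquad \frac{2\kappa\sigma^2}{1-\sigma}\big(e^{-2\sigma t}-e^{-(1+\sigma)t}\big).$$

With $\sigma=\kappa=5/8$, this yields

$$\sigma^2\int_0^\infty e^{-\sigma L}\varphi(L)\,dL=\int_0^\infty R(t)\,e^{-t}h(t)\,dt, \tag{8}$$

where

$$R(t)=\alpha_1e^{3t/8}+\alpha_2e^{-t/4}-\alpha_3e^{-5t/8},\qquad \alpha_1=\tfrac{175}{512},\quad\alpha_2=\tfrac{2185}{624},\quad\alpha_3=\tfrac{1625}{1536}.$$

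### 7.3 Comparison with the optimum

The function $R$ is below 2.795 for small $t$, but it is unbounded. We use subadditivity to move the excess from long distances to shorter ones.

**Lemma 7.4.** $\displaystyle\int_0^\infty R(t)e^{-t}h(t)\,dt\le2.795\,I$.

*Proof.* For $t\ge3.6$, put

$$\xi(t)=\alpha_1e^{3t/8}+\alpha_2e^{-t/4}-2.65 .$$

This function is convex, and both it and its derivative are positive at $3.6$. Hence $\xi\ge0$, and clearly $R-\xi\le2.65$. Using $h(t)\le3h(t/3)$, we get

$$\int_{3.6}^\infty\xi(t)e^{-t}h(t)\,dt\le\int_{1.2}^\infty X(t)e^{-t}h(t)\,dt,$$

where

$$X(t)=9e^{-2t}\xi(3t)=9\big(\alpha_1e^{-7t/8}+\alpha_2e^{-11t/4}-2.65\,e^{-2t}\big).$$

It remains to bound the total coefficient of $e^{-t}h(t)$ on three ranges.

*The range $0\le t\le1.2$.* Here the coefficient is $R$. The function $e^{5t/8}R''(t)$ is increasing, so $R'$ first decreases and then increases. We have $R'(0)<-0.08$ and $R'(1.2)<-0.13$. Thus $R$ is decreasing on this range, and $R(t)\le R(0)<2.786$.

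*The range $1.2\le t\le3.6$.* Here the coefficient is $R+X$. Since $R''(1.2)>0.04$, we have $R''>0$ on this range. With $y=e^{3t/8}$,

$$X''(t)=9e^{-2t}\Big(\tfrac{49}{64}\alpha_1y^3+\tfrac{121}{16}\alpha_2y^{-2}-10.6\Big).$$

The sum of the first two terms in parentheses is minimized at $y^5=67.46\ldots$, where it exceeds $8.18$. Therefore

$$(R+X)''\ge-9e^{-2.4}\cdot2.42>-2 .$$

Direct evaluation, rounded upward, gives the following values.

| $t$ | 1.2 | 1.5 | 1.8 | 2.1 | 2.4 | 2.7 | 3.0 | 3.3 | 3.6 |
|---|---|---|---|---|---|---|---|---|---|
| $R+X$ | 2.706 | 2.743 | 2.769 | 2.768 | 2.750 | 2.729 | 2.717 | 2.721 | 2.747 |

Between consecutive grid points, $R+X$ exceeds its linear interpolant by at most $2(0.3)^2/8=0.0225$. So $R+X<2.792$ on this range.

*The range $t\ge3.6$.* Here the coefficient is at most

$$2.65+X(t)\le2.65+9\alpha_1e^{-7t/8}<2.782 .\qquad ∎$$

*Proof of Lemma 5.2.* Combine (7), (8) and Lemma 7.4. Since $\mathbb P[|S|\ge100]\ge1-\delta$, some $S\in\mathcal S$ satisfies $\mathrm{LP}(S)\le(2.795+O(\delta))I$. Finally, (3) gives $I\le\operatorname{cost}(\pi^*)/(1-\delta)$. ∎
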